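\documentclass[11pt, oneside, a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Fi}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\acl}{acl}
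\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\cvd}{\hspace*{\fill}$\blacksquare$\par\medskip}

\title{Failure of $n$-uniqueness: the homotopy type of a stable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that higher amalgamation in a stable theory is controlled by the classifying space of its category of models, and we determine which spaces occur: they are exactly the classifying spaces of simplicial profinite groups. Every homotopy group is computed as a Galois group. For each $n\geq 1$, a stable theory has $k$-uniqueness for all $k\leq n+1$ if and only if its space is $n$-connected over every algebraically closed set, and if and only if, over every such set, all definable $(n-1)$-groupoids with finite homotopy groups are eliminable. This extends Hrushovski's groupoid criterion for $3$-uniqueness to all dimensions. The examples of Pastori and Spiga correspond to the spaces $K(\Fi_2,n)$.
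\end{abstract}

\section{Introduction}\label{intro}

Higher amalgamation in stable theories has been studied through examples (\cite{PKM}, \cite{PS}) and through algebraic objects witnessing its failure (\cite{Hr}, \cite{GK}, \cite{GKK1}, \cite{GKK2}). We relate both to a topological space attached to the theory, and we classify the spaces which arise. We first fix the terminology.

All theories are complete and have at least one infinite sort. We work in a monster model $\C$ of $T=T^{\mathrm{eq}}$, and $T_A$ is the theory obtained by naming the elements of $A$. Let $T$ be stable and $A=\acl(A)$. An \emph{$n$-amalgamation problem} over $A$ is a functor $a$ from the proper subsets of an $n$-element set to algebraically closed sets and elementary maps over $A$. It is required that $a(\emptyset)=A$ and that, for $s\neq\emptyset$, the images of the sets $a(\{i\})$, $i\in s$, be independent over $A$ and have algebraic closure $a(s)$. A \emph{solution} is an extension of $a$ to all subsets, with the same properties. The theory has \emph{$n$-existence} over $A$ if solutions always exist, and \emph{$n$-uniqueness} over $A$ if any two solutions of a problem are isomorphic over that problem.

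Stable theories have $2$-uniqueness and $3$-existence, and in general nothing more. The following example is due to Hrushovski for $n=2$ (see \cite{PKM}) and to Pastori and Spiga \cite{PS} for all $n$.

\begin{ex}\label{example}
Fix $n\geq 2$ and an infinite set $\Omega$. Take as sorts $\Omega$, the set $[\Omega]^n$ of its $n$-subsets, and $[\Omega]^n\times\Fi_2$. Equip them with membership, with the projection to $[\Omega]^n$, and with the relation which holds of $(w_0,\delta_0),\dots,(w_n,\delta_n)$ when the $w_i$ are all the $n$-subsets of an $(n+1)$-set and $\sum\delta_i=0$. The theory $T_n$ of this structure is stable. Over $\acl(\emptyset)$ it has $k$-uniqueness for $k\leq n$, while $(n+1)$-uniqueness and $(n+2)$-existence fail.
\end{ex}

Hrushovski \cite[Section~4]{Hr} explained the case $n=2$: a stable theory has $3$-uniqueness if and only if its definable connected groupoids with finite vertex groups are eliminable. He asked for a version in higher dimensions, based on higher groupoids. The closest results are those of Goodrick, Kim and Kolesnikov, which concern the least dimension in which uniqueness fails. They show that this failure is witnessed by a polygroupoid, definable after adding a predicate for a Morley sequence \cite{GKK1}, and that the corresponding homology group of a type is a Galois group \cite{GKK2}, which they compare with a homotopy group. Kamensky \cite{Ka} relates definable higher groupoids to a higher form of internality.

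Let $\Mod(T)$ be the category of models of $T$ and elementary embeddings, and let $B(T)$ be its classifying space. (We only use models of size at most some $\lambda\geq|T|$. The homotopy type does not depend on $\lambda$, by Quillen's Theorem~A \cite{Qu}, since the small submodels of a model form a directed set.) Campion, Cousins and Ye \cite{CCY} proved that $\pi_1B(T)$ is the Lascar group. They asked which homotopy types have the form $B(T)$, and what the higher homotopy groups mean, recording the suggestion that amalgamation might be involved. Campion and Ye \cite{CY} found $B(T)\simeq\mathbb{CP}^\infty$ for the dense cyclic order, which is unstable. Condensed refinements of $B(T)$ are considered in \cite{Ha} and \cite{MY}.

We answer both questions for stable theories. A \emph{simplicial profinite group} $G$ is a simplicial object in profinite groups, and $BG$ is the classifying space of its underlying simplicial group.

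\begin{theorem}\label{types}
A CW complex is homotopy equivalent to $B(T)$ for some stable theory $T$ if and only if it is homotopy equivalent to $BG$ for some simplicial profinite group $G$.
\end{theorem}

In particular, every connected complex with finite homotopy groups occurs, whatever its Postnikov invariants, and no other countable complex does (Corollary~\ref{countable}).

Put $[n]=\{0,\dots,n\}$. An \emph{$n$-simplex of models} is an independent system of models $M_s$, $\emptyset\neq s\subseteq[n]$, in which no $M_s$ is algebraic over the union of the $M_t$ with $t\subsetneq s$ (see Section~\ref{systems}).

\begin{theorem}\label{groups}
Let $T$ be stable, $n\geq1$, and let $(M_s)$ be any $n$-simplex of models. Set $\partial=\bigcup_{s\subsetneq\{1,\dots,n\}}M_s$ and $\Lambda=\bigcup_{0\in s\subsetneq[n]}M_s$. Then
$$\pi_nB(T)\cong\Aut\big(\acl(\partial)\cap\dcl(\Lambda)\,/\,\partial\big).$$
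\end{theorem}

No hypothesis is made on lower dimensions. Moreover, the boundary of an $n$-simplex of models can be amalgamated exactly when it is null-homotopic in $B(T)$, and its amalgams then form a torsor under $\pi_nB(T)$ (Corollary~\ref{obstruction}).

A \emph{definable $m$-groupoid} is a simplicial object $X$ in $\emptyset$-definable sets such that $X(\C)$ is an $(m+1)$-coskeletal Kan complex. It is thus given by finitely many definable sets and maps. Nerves of equivalence relations are examples with $m=0$, and nerves of groupoids are examples with $m=1$. We call $X$ \emph{finitary} if $X(\C)$ has finitely many components and finite homotopy groups. We call $X$ \emph{eliminable} if a zigzag of $\emptyset$-definable weak equivalences of $m$-groupoids connects it to one which, in each degree, is a finite subset of $\dcl(\emptyset)$. Our answer to Hrushovski's question is the following.

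\begin{theorem}\label{groupoids}
For a stable theory $T$ and $n\geq1$, the following are equivalent, where $A$ ranges over all algebraically closed sets.
\begin{description}
\item[$(a)$] $T$ has $k$-uniqueness over every $A$, for $2\leq k\leq n+1$.
\item[$(b)$] $B(T_A)$ is $n$-connected for every $A$.
\item[$(c)$] In every $T_A$, all finitary definable $(n-1)$-groupoids are eliminable.
\end{description}
The equivalence of $(b)$ and $(c)$ holds for each $A$ separately.
\end{theorem}

Condition $(a)$ is known to be equivalent to $k$-existence over every $A$ for $k\leq n+2$ (\cite{Hr}, \cite{GKK0}). We also show that every nontrivial homotopy class of $B(T)$, in any dimension, is detected by a finitary definable groupoid (Proposition~\ref{detect}). Hrushovski's theorem has further clauses, on internal covers and on generic automorphisms, which we do not treat.

Section~\ref{stone} contains the homotopy theory and Section~\ref{systems} the stability theory that we need. Theorem~\ref{groups} and one half of Theorem~\ref{types} are proved in Section~\ref{space}, and the other half in Section~\ref{family}. Theorem~\ref{groupoids} occupies Sections~\ref{uniqueness} and~\ref{elimination}. In Section~\ref{last} we show that $B(T_n)\simeq K(\Fi_2,n)$. In particular $\pi_2B(T)$ need not vanish for stable $T$, contrary to an announcement in the arXiv version of \cite{CY}.

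\section{Kan complexes of Stone spaces}\label{stone}

We refer to \cite{May} for simplicial sets. A \emph{$\Delta$-set} has face maps but no degeneracies. We write $\Delta^n$ for the $n$-simplex as a $\Delta$-set or a simplicial complex, and $\Delta[n]$ for the simplicial set. A \emph{sphere} is a map from the boundary of a simplex.

\begin{fact}[{\cite[Theorem~5.3]{RS}}]\label{rs}
Let $K\subseteq L$ be $\Delta$-sets and let $X$ be a Kan $\Delta$-set. A continuous map $|L|\to|X|$ which is a $\Delta$-map on $K$ is homotopic, relative to $|K|$, to a $\Delta$-map.
\end{fact}

\begin{lemma}\label{criterion}
Let $X$ be a $\Delta$-set and $f:|X|\to B$ a continuous map. Suppose that for every sphere $x:\partial\Delta^n\to X$, $n\geq0$, each extension of $f|x|$ to $|\Delta^n|$ is homotopic, relative to the boundary, to $f|x'|$ for a filler $x'$ of $x$. Then $X$ is Kan and $f$ is a weak equivalence.
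\end{lemma}
\emph{Proof.} Given a horn in $X$, extend its image in $B$ to the whole simplex. The hypothesis supplies the missing face, in such a way that the resulting sphere is null-homotopic in $B$. A second application fills this sphere. So $X$ is Kan. By Fact~\ref{rs}, every continuous map $|\partial\Delta^n|\to|X|$ is homotopic to a $\Delta$-map. The hypothesis is then the usual lifting criterion for weak equivalences.
\cvd

The forgetful functor $\sU$ from simplicial sets to $\Delta$-sets has a left adjoint $\sL$, which adds degeneracies freely, and a right adjoint $\sR$, with $(\sR X)_n=\Hom(\sU\Delta[n],X)$. The natural maps $|\sU Z|\to|Z|$ and $|X|\to|\sU\sL X|$ are homotopy equivalences \cite{RS}.

\begin{lemma}\label{right}
If $X$ is a Kan $\Delta$-set, then $\sR X$ is Kan and $\sU\sR X\to X$ is a weak equivalence. If all spheres in $X$ have fillers, then so do all spheres in $\sR X$.
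\end{lemma}
\emph{Proof.} By Fact~\ref{rs}, a map to $X$ from a contractible $\Delta$-subset of $\sU\Delta[n]$ extends to $\sU\Delta[n]$. Applied to horns, this shows that $\sR X$ is Kan. Applied to $\sU\partial\Delta[n]\cup\Delta^n$, it shows that $\sU\sR X\to X$ lifts fillers of spheres, so Fact~\ref{rs} and Lemma~\ref{criterion} apply. The last assertion follows by adjunction.
\cvd

\begin{lemma}\label{quillen}
Let $F:\mathcal D\to\mathcal C$ and $\Phi:\mathcal C\to\mathcal C$ be functors and $\eta:\id\to\Phi$ a natural transformation. If each comma category $F/\Phi c$ is contractible, then $F$ is a homotopy equivalence.
\end{lemma}
\emph{Proof.} Consider the category of triples $(d,c,Fd\to\Phi c)$, with its projections $a$ to $\mathcal C$ and $b$ to $\mathcal D$. The functor $a$ is cofibred with contractible fibres, so it is a homotopy equivalence \cite{Qu}. The transformations $Fb\to\Phi a\leftarrow a$ give $Fb\simeq a$. The functor $s(d)=(d,Fd,\eta)$ satisfies $as=F$ and $bs=\id$. Hence $ba^{-1}$ is a homotopy inverse of $F$.
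\cvd

A \emph{Stone complex} is a simplicial object $Z$ in Stone spaces whose underlying simplicial set is Kan. Homotopy groups and weak equivalences refer to this simplicial set. For $k\geq1$ the group $\pi_kZ$ is a quotient of a closed subset of $Z_k$. The homotopy relation and the graph of the product are images of closed subsets of $Z_{k+1}$, so $\pi_kZ$ is a compact Hausdorff group, functorially in $Z$.

We write $Z^{(k)}$ for the closed Kan subcomplex of simplices whose $(k-1)$-skeleton is constant at the base point. If $Z$ is $(k-1)$-connected, its inclusion is a weak equivalence \cite[\S8]{May}. For a prime $p$, let $C(\cdot)$ denote the continuous functions to $\Fi_p$, and let $H^*(Z)$ be the cohomology of $C(Z_\bullet)$.

\begin{lemma}\label{hurewicz}
Let $P$ be a $(k-1)$-connected Stone complex, $k\geq1$. If the compact group $\pi_kP$ is nontrivial, abelian and profinite, then $H^k(P)\neq0$ for some prime $p$.
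\end{lemma}
\emph{Proof.} Take a continuous surjective homomorphism $\chi:\pi_kP\to\Fi_p$ and set $P'=P^{(k)}$. By the homotopy addition theorem, $x\mapsto\chi[x]$ is a continuous $k$-cocycle on $P'$. It is not constant, whereas coboundaries are constant because $P'_{k-1}$ is a point. So $H^k(P')\neq0$.

To compare $P'$ with $P$ we use proper cohomological descent \cite[5.3]{De}: if $A_\bullet\to A$ is an augmented simplicial Stone space whose fibres are contractible Kan complexes, then $0\to C(A)\to C(A_0)\to C(A_1)\to\cdots$ is exact. Let $A_{i,j}$ be the space of $(i+1+j)$-simplices of $P$ whose last $j$-face is in $P'$. It maps to $P_i$ by the first $i$-face and to $P'_j$ by the last $j$-face. The fibre of $A_{\bullet,j}$ over $y\in P'_j$ is the slice $P_{/y}$, a contractible Kan complex. The fibre of $A_{i,\bullet}$ over $x\in P_i$ is $P_{x/}\times_PP'$. This too is a contractible Kan complex, since $P_{x/}\to P$ is a Kan fibration with contractible domain and $P'\to P$ is a weak equivalence. So the double complex $C(A_{\bullet,\bullet})$ computes both $H^*(P)$ and $H^*(P')$.
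\cvd

The middle part of the next proof is a profinite version of the tree argument for Kan's loop group, compare \cite{Wa}. We write $\overline WG$ for the standard simplicial model of $BG$.

\begin{prop}\label{profinite}
Let $Z$ be a connected Stone complex whose homotopy groups are residually finite as abstract groups. Then there are a simplicial profinite group $G$ and a continuous weak equivalence $Z^{(1)}\to\overline WG$.
\end{prop}
\emph{Proof.} We may assume $Z=Z^{(1)}$. Compact connected groups are divisible \cite[Theorem~9.35]{HM}, and a residually finite group has no nontrivial divisible subgroup. So the compact groups $\pi_kZ$ are profinite.

Let $G_n$ be the free profinite group on the pointed Stone space $Z_{n+1}/s_0Z_n$, with generators $\tau(x)$. Kan's formulas
$$d_0\tau(x)=\tau(d_0x)^{-1}\tau(d_1x),\quad d_i\tau(x)=\tau(d_{i+1}x)\ (i>0),\quad s_i\tau(x)=\tau(s_{i+1}x)$$
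make $G$ a simplicial profinite group. Let $P$ be the twisted product: $P_n=G_n\times Z_n$, with $d_0(g,z)=(\tau(z)d_0g,d_0z)$ and the other operators acting componentwise. It is a Stone complex and a principal $G$-bundle over $Z$. Its classifying map $z\mapsto(\tau(z),\tau(d_0z),\dots)$ to $\overline WG$ is continuous. It suffices to prove that $P$ is contractible.

We first show that $H^k(P)=0$ for all $k\geq1$ and all $p$. Let $(\Dec Z)_n=Z_{n+1}$, with faces $d_{i+1}$ and degeneracies $s_{i+1}$. The map $r(h,x)=(\tau(x)h,d_0x)$ from $G\times\Dec Z$ to $P$ is simplicial. We claim that
\begin{equation}\label{tree}
0\to\Fi_p\to C(P_n)\oplus C(G_n)\to C(G_n\times Z_{n+1})\to0
\end{equation}
is exact, where $\Fi_p$ is embedded diagonally and $(a,b)$ is sent to $a(r(h,x))-b(h)$. Given $c$ in the last group, $(a,b)$ maps to $c$ if and only if $a(h,z)=b(h)+c(h,s_0z)$ and
$$b(\tau(x)h)-b(h)=c_x(h),\qquad\text{where }c_x(h)=c(h,x)-c(\tau(x)h,s_0d_0x).$$
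The map $x\mapsto c_x$ is locally constant, vanishes on $s_0Z_n$, and takes values in a finite translation-invariant subgroup of $C(G_n)$. By freeness, applied to the semidirect product of $G_n$ with this subgroup, there is a continuous $\delta:G_n\to C(G_n)$ with $\delta(\tau(x))=c_x$ and $\delta(gg')(h)=\delta(g)(g'h)+\delta(g')(h)$. Then $b(g)=\delta(g)(1)$ is a solution. It is unique up to a constant, because the $\tau(x)$ generate a dense subgroup. So (\ref{tree}) is exact.

It follows that $H^k(P)\oplus H^k(G)\to H^k(G\times\Dec Z)$ is injective for $k\geq1$. The extra degeneracy $s_0$ contracts $\Dec Z$ continuously to a point, so the second summand already maps onto the target. Hence $H^k(P)=0$.

The connecting map $\pi_1Z\to\pi_0G$ sends $[x]$ to $[\tau(x)]$. Its image is a compact subgroup containing the generators, so it is onto. As $\pi_1Z$ is profinite, $\tau(x)\mapsto[x]$ extends to $G_0$ and induces a left inverse. Thus $P$ is connected, and $\pi_1P$ is a quotient of the abelian group $\pi_1G$. In the exact sequence $\pi_kG\to\pi_kP\to\pi_kZ$ of compact groups the outer terms are profinite, hence so is $\pi_kP$. By Lemma~\ref{hurewicz}, $P$ has no first nontrivial homotopy group.
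\cvd

\section{Independent systems of models}\label{systems}

From now on $T$ is stable, $\downarrow$ denotes nonforking independence, and $\Gal(C)=\Aut(\acl(C)/C)$. We recall two standard facts about sets $C\subseteq D$.
\begin{description}
\item[$(S1)$] For $\sigma\in\Gal(C)$, the map $\sigma\cup\id_D$ is elementary if and only if $\sigma$ fixes $\acl(C)\cap\dcl(D)$ pointwise. This holds for all $\sigma$ if and only if $\acl(C)\cap\dcl(D)=\dcl(C)$, and if and only if $\tp(D/C)$ is stationary.
\item[$(S2)$] Suppose that $\tp(D/C)$ is stationary, $C\subseteq E$ and $D\ind{C}E$. If elementary maps $f$ on $D$ and $g$ on $E$ agree on $C$, and $f(D)\ind{f(C)}g(E)$, then $f\cup g$ is elementary.
\end{description}

A \emph{complex} is a nonempty finite family of finite sets closed under subsets. We write $\partial s$ for the family of proper subsets of $s$, and $s-i$ for $s\setminus\{i\}$.

\begin{defn}
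A \emph{system} on a complex $K$ is a family $(A_s)_{s\in K}$ of small subsets of $\C$, increasing with $s$. For a subcomplex $L$ put $A_L=\bigcup_{s\in L}A_s$. The system is \emph{independent} if $A_L\ind{A_{L\cap L'}}A_{L'}$ for all subcomplexes $L,L'$. An \emph{isomorphism} of systems is a family of elementary bijections $f_s:A_s\to A'_s$ with $f_s\subseteq f_t$ whenever $s\subseteq t$.
\end{defn}

An $n$-simplex of models is thus an independent system on the subsets of $[n]$ with $M_\emptyset=\emptyset$, such that every other $M_s$ is a model not contained in $\acl(M_{\partial s})$. If $(A_s)$ is independent and $t\in K$, then so is its \emph{link} $(A_{t\cup r})_r$, where $r$ ranges over the sets disjoint from $t$ with $t\cup r\in K$.

\begin{lemma}\label{listing}
List $K$ as $\emptyset=s_0,s_1,\dots$, each set after its proper subsets. A system on $K$ is independent if and only if $A_{s_j}\ind{A_{\partial s_j}}\bigcup_{i<j}A_{s_i}$ for all $j\geq1$.
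\end{lemma}
\emph{Proof.} Necessity is clear. For sufficiency let $s$ be the last set. By induction the required independence holds for $L\setminus\{s\}$ and $L'\setminus\{s\}$. If $s$ lies in neither $L$ nor $L'$, we are done. If it lies in just one, we add $A_s$ to that side by transitivity. If it lies in both, $A_s$ is independent from the union of the two sides over the base, and can be added to the base.
\cvd

The next lemma is due to Shelah \cite[Chapter~XII, \S2]{Sh}. We include a proof.

\begin{lemma}\label{push}
Let $(N_s)_{s\in K}$ be an independent system in which every $N_s$, including $N_\emptyset$, is a model, and let $v$ be a vertex. If finite tuples $a_s\in N_s$ jointly satisfy a formula $\varphi$, then so do some $a'_s\in N_{s-v}$ with $a'_s=a_s$ whenever $v\notin s$.
\end{lemma}
\emph{Proof.} We use induction on the number of sets containing $v$. Let $s$ be a maximal one and write the formula as $\varphi(a_s,b)$, with $b=(a_t)_{t\neq s}$. The global nonforking extension of $\tp(a_s/\acl(N_{\partial s}))$ has a $\varphi$-definition $d(y)$, and $d(b)$ holds. Since this extension is finitely satisfiable in $N_s$, compactness shows that $d(y)$ implies a finite disjunction of instances $\varphi(e,y)$. The same is then true of the disjunction $\psi(y,c)$ of the conjugates of $d$ over $N_{\partial s}$, where $c\in N_{\partial s}$. So for some $m$
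$$\psi(b,c)\ \wedge\ \exists e_1\dots e_m\,\forall y\,\Big(\psi(y,c)\to\bigvee_j\varphi(e_j,y)\Big).$$
Apply induction to this formula on $K\setminus\{s\}$, obtaining $b'$ and $c'$. As $c'$ lies in the model $N_{s-v}$, the $e_j$ for $c'$ can be found there. One of them satisfies $\varphi(e_j,b')$, and we take it as $a'_s$.
\cvd

\begin{cor}\label{horn}
Let $K$ be a cone with apex $i$, and let $(M_s)$ be an independent system on $K$ such that $M_s$ is a model whenever $i\in s$. Then every isomorphism onto another independent system has elementary union.
\end{cor}
\emph{Proof.} Pass to the link $N_t=M_{t\cup\{i\}}$ and add its sets one at a time. By $(S2)$ it is enough that $\tp(N_L/N_{\partial t})$ be stationary when $\partial t\subseteq L$ and $t\notin L$. Let $e=h(a)$ be algebraic over $N_{\partial t}$, with $h$ a definable function and $a\in N_L$, and let $\theta(x,c)$ isolate $\tp(e/N_{\partial t})$. Applying Lemma~\ref{push} on $L$ to each vertex outside $t$, we find $a'\in N_{\partial t}$ with $\theta(h(a'),c)$. So $e$ has a conjugate in $\dcl(N_{\partial t})$, and hence lies there. Now use $(S1)$.
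\cvd

\section{The homotopy type of a stable theory}\label{space}

Fix $\kappa\geq|T|$, as large as needed, and put $\lambda=2^\kappa$ and $B=B(T)$. Fix a countably incomplete $\kappa^+$-good ultrafilter on $\kappa$. The ultrapower $N\mapsto N^*$ is an endofunctor of $\Mod(T)$ with $\kappa^+$-saturated values \cite[\S6.1]{CK}, and the embedding $N\to N^*$ is natural.

We describe diagrams of models by types. Let $P$ be a finite poset. Define sets of variables $V_p$, $p\in P$, by induction. The set $V_p$ consists of the $V_q$ for $q<p$, of $\kappa$ new variables of each sort, and of a new variable $w_{p,\theta}$ for each formula $\theta(x,\bar v)$ with $\bar v$ in $V_p$. Let $\Sigma_p$ consist of the $\Sigma_q$ for $q<p$ and the formulas $\exists x\,\theta(x,\bar v)\to\theta(w_{p,\theta},\bar v)$. Every realization of $\Sigma_p$ enumerates an elementary submodel.

Let $\Diag(P)$ be the Stone space of increasing families $x=(x_p)$, where $x_p\supseteq\Sigma_p$ is a complete type in the variables $V_p$. The term models of the $x_p$ form a functor $P\to\Mod(T)$, which gives a map $|x|:|P|\to B$. Call a downward closed subset a \emph{sieve}. If $Q\subseteq P$ is a sieve and $x\in\Diag(Q)$, then any extension of the functor of $x$ to $P$, by models of size at most $\kappa$, is isomorphic over $Q$ to the functor of an extension of $x$. Indeed, it suffices to enumerate the new models and choose witnesses.

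For a complex $K$, let $K^\circ$ be the poset of its nonempty sets, so that $|K^\circ|=|K|$.

\begin{defn}
Let $S_n\subseteq\Diag((\Delta^n)^\circ)$ be the set of types of enumerated $n$-simplices of models. These sets form a $\Delta$-set $S$, and the maps $|x|$ combine to a map $\phi:|S|\to B$. The \emph{boundary type} of $x\in S_n$ is its restriction to $\bigcup_{s\subsetneq[n]}V_s$. For a model $N$, let $Y(N)$ be the $\Delta$-set of realizations in $N$ of simplices of $S$.
\end{defn}

\begin{lemma}\label{cone}
If $N$ is $\kappa^+$-saturated, the inclusion of any finite $K\subseteq Y(N)$ extends to the cone $K*\Delta^0$. In particular $Y(N)$ is contractible.
\end{lemma}
\emph{Proof.} Go through the new simplices of the cone in order of dimension. For each, choose an enumerated model in $N$ which contains the union of its proper faces, is not algebraic over this union, and is independent over it from $K$ and all earlier choices. Distinct faces of a simplex of $Y(N)$ are distinct elements of $Y(N)$, by independence and nonalgebraicity. So the models on the new faces of any one simplex were chosen at different steps, and Lemma~\ref{listing} applies.
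\cvd

\begin{prop}\label{kan}
The $\Delta$-set $S$ is Kan and $\phi$ is a homotopy equivalence. Two $n$-simplices with the same faces, $n\geq1$, are homotopic relative to the boundary if and only if they have the same boundary type.
\end{prop}
\emph{Proof.} Consider a horn in $S$, consisting of the proper faces of $[n]$ that contain $i$ and of their subfaces. We realize it by an independent system, starting with the vertex $i$ and treating the sets $s\ni i$ in order of size. When we reach $s$, its subsets other than $s$ and $s-i$ have been realized, and they form a cone. By Corollary~\ref{horn}, their union has the type prescribed by the face $s$. Extend it to a realization of that face, independent over this union from everything chosen so far. Lemma~\ref{listing} shows that independence is preserved. Finally choose a nonalgebraic model for $[n]-i$, independent from the rest over its boundary, and then one for $[n]$. This fills the horn.

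The map $\phi$ is induced by the functor from the category of simplices of $S$ to $\Mod(T)$ which takes term models. Its comma category over $N$ is the category of simplices of $Y(N)$. So $\phi$ is a homotopy equivalence by Lemma~\ref{cone} and by Lemma~\ref{quillen} with $\Phi N=N^*$.

Let $z,z'\in S_n$ have the same faces. By Lemma~\ref{cone}, $z$ is a face of some $w\in S_{n+1}$. Let $h$ be the horn formed by the other faces of $w$. By Fact~\ref{rs}, $z'$ is homotopic to $z$ if and only if the sphere $h\cup z'$ has a filler. If it has one, the boundary types agree, since by Corollary~\ref{horn} both are determined by $h$. Conversely, suppose that they agree. In a realization of $w$, extend the boundary of $z$ to a realization of $z'$, independent from the horn over that boundary. Adding a model on top gives a filler.
\cvd

Together with Fact~\ref{rs}, this gives an obstruction theory for amalgamating models.

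\begin{cor}\label{obstruction}
For $n\geq1$, a sphere $\partial\Delta^n\to S$ has a filler if and only if it is null-homotopic in $B$. In that case $\pi_nB$ acts simply transitively on the boundary types of its fillers.
\end{cor}

\noindent\emph{Proof of Theorem~\ref{groups}.} Elementary embeddings are bijective on $\acl(\emptyset)$, so there is a monodromy homomorphism $\pi_1B\to\Gal(\emptyset)$. By Corollary~\ref{obstruction}, the classes of loops at a vertex $\tp(m)$ of $S$ correspond to the types of independent pairs $(m,m')$ with $m'\equiv m$. By stationarity of strong types, these correspond to the elements of $\Gal(\emptyset)$ induced by $m\mapsto m'$. So the monodromy is an isomorphism, in agreement with \cite{CCY}. We apply this to $T_\partial$ and identify $\pi_1(B(T_\partial),M_u)$ with $\Gal(\partial)$, where $u=\{1,\dots,n\}$.

Let $\mathcal E$ be the space of maps from the face $u$ to $B$ that extend the map given by $(M_s)_{s\subsetneq u}$ on its boundary. Then $\pi_1\mathcal E\cong\pi_nB$. Any model of $T_\partial$, placed at the position $u$, completes the diagram $(M_s)_{s\subsetneq u}$, and it does so functorially. This defines $\rho:B(T_\partial)\to\mathcal E$, and hence a homomorphism $\rho_*:\Gal(\partial)\to\pi_nB$.

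Extend each $\sigma\in\Gal(\partial)$ to an elementary map $j_\sigma$ on $M_u$ with $j_\sigma(M_u)\ind{\partial}\Lambda$, taking $j_1=\id$. Given $\sigma$, choose a model $N$ which contains $\Lambda\cup M_u\cup j_\sigma(M_u)$ and is not algebraic over this set. Let $z_\sigma\in S_n$ be the type of the given simplex with $M_u$ replaced by $j_\sigma(M_u)$ and $M_{[n]}$ by $N$. Define $z_1$ likewise, using $j_1$. The two have the same faces.

The simplex $|\Delta^n|$ is the union of the cones from its barycentre on the horn and on the face $u$. On the first cone $|z_1|$ and $|z_\sigma|$ agree. On the second they are the paths in $\mathcal E$ obtained by applying $\rho$ to $j_1,j_\sigma:M_u\to N$. The loop formed by these two embeddings has monodromy $\sigma$. So $z_1$ and $z_\sigma$ differ by the action of $\rho_*(\sigma)$.

By Corollary~\ref{horn} and stationarity over $\acl(\partial)$, every simplex with these faces has the boundary type of some $z_\sigma$. Thus $\rho_*$ is onto, by Corollary~\ref{obstruction}. The same corollary shows that $\rho_*(\sigma)$ is trivial exactly when $j_\sigma\cup\id_\Lambda$ is elementary, that is, when $\sigma\cup\id_\Lambda$ is elementary. By $(S1)$, the kernel is the pointwise stabilizer of $\acl(\partial)\cap\dcl(\Lambda)$. As it is normal, this set is invariant under $\Gal(\partial)$, and the theorem follows.
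\cvd

We cannot apply Section~\ref{stone} to $S$, because independence is not a closed condition on types. For instance, in algebraically closed fields the pairs $(a,a)$ with $a$ algebraic accumulate at a dependent pair. We obtain a compact model of $B$ by admitting all diagrams and bounding the shape of their fillers.

\begin{lemma}\label{uniform}
Every finite poset $P$ is a sieve in a finite contractible poset $P^+$ with the following property. For $x\in\Diag(P)$, every extension of $|x|$ to $|P^+|$ is homotopic, relative to $|P|$, to $|x^+|$ for some $x^+\in\Diag(P^+)$ extending $x$.
\end{lemma}
\emph{Proof.} Let $K$ be the complex of chains of $P$, and let $P'=\{p'\mid p\in P\}$ be a copy of $P$. Order $Q=P\sqcup P'\sqcup K^\circ$ by adding $p<q'$ when $p\leq q$, and $s<q'$ when $\max s\leq q$. There is an evident deformation retraction of $Q$ onto $P'$, and $\max:K^\circ\to P$ is a homotopy equivalence. So the inclusions of the sieves $P$ and $K^\circ$ in $Q$ are homotopy equivalences. Let $P^+$ be the union of $Q$ and $(K*\Delta^0)^\circ$ along $K^\circ$. Then $|P^+|=|Q|\cup_{|K|}|K*\Delta^0|$ is contractible.

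Let $(M_p)$ be the functor of $x$, and put $N_s=M^*_{\max s}$ for $s\in K^\circ$. We choose models $M'_s\preceq N_s$ of size at most $\kappa$, in order of the size of $s$. Suppose we have reached $s$, and let $D\subseteq N_s$ be the union of the images of the $M'_t$, $t\subsetneq s$. For each chain $u\supseteq s$, let $D_u\subseteq N_u$ be the union of the images of the $M'_t$, $t\subseteq u$, chosen so far. By local character there is $C$ of size at most $\kappa$, with $D\subseteq C\subseteq N_s$, such that $D_u\ind{C}N_s$ holds in $N_u$ for all these $u$. By saturation choose $M'_s\supseteq D$ in $N_s$, not algebraic over $D$, with $M'_s\ind{D}C$. Then $M'_s\ind{D}D_u$ for all $u\supseteq s$.

By Lemma~\ref{listing}, enumerations of the $M'_s$ give a $\Delta$-map $K\to S$. Going upwards in $P$, put at $p'$ an elementary submodel of $M_p^*$ of size at most $\kappa$ that contains the images of all the models below $p'$. We have now extended $x$ to some $x'\in\Diag(Q)$.

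Let $g$ extend $|x|$ to $|P^+|$. Since $|P|$ is a deformation retract of $|Q|$, after a homotopy relative to $|P|$ we may assume that $g$ extends $|x'|$. By Proposition~\ref{kan} and Fact~\ref{rs}, the restriction of $g$ to the cone is homotopic, relative to $|K|$, to a map induced by a $\Delta$-map $K*\Delta^0\to S$. This $\Delta$-map and $x'$ together form $x^+$.
\cvd

Define finite posets $D^n$ inductively. Let $\partial D^n$ be obtained by gluing a copy of $D^{|s|-1}$ for each nonempty $s\subsetneq[n]$, in the pattern of the faces of a simplex, and let $D^n=(\partial D^n)^+$. All the faces are sieves. The spaces
$$X_n=\Diag(D^n)$$
form a $\Delta$-set $X$ of Stone spaces, whose spheres are the elements of the spaces $\Diag(\partial D^n)$. As the $D^n$ are contractible, there are maps $h_n:|\Delta^n|\to|D^n|$ compatible with faces. The maps $|x|h_n$ combine to $f:|X|\to B$.

\begin{prop}\label{compact}
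The $\Delta$-set $X$ is Kan and $f$ is a homotopy equivalence. For $Z=\sR X$ there are a simplicial profinite group $G$ and a continuous weak equivalence $Z^{(1)}\to\overline WG$. In particular $B\simeq BG$.
\end{prop}
\emph{Proof.} By the gluing lemma, $h_n$ restricts to a homotopy equivalence $|\partial\Delta^n|\to|\partial D^n|$. So for $x\in\Diag(\partial D^n)$, composition with $h_n$ identifies the relative homotopy classes of extensions of $|x|$ to $|D^n|$ with those of $|x|h_n$ to $|\Delta^n|$. Lemma~\ref{uniform} now gives the hypothesis of Lemma~\ref{criterion}.

Each $Z_n$ is a closed subset of a product of the spaces $X_k$. By Lemma~\ref{right}, $Z$ is a Stone complex equivalent to $B$. It is connected because $T$ is complete, and its homotopy groups are residually finite by Theorem~\ref{groups}. Apply Proposition~\ref{profinite}.
\cvd

\section{The family of examples}\label{family}

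We now construct a stable theory from each simplicial profinite group, as a cover of a pure set. We begin with the calculation of a classifying space.

Let $\Gamma$ be a contravariant functor from nonempty sets, with all maps, to groups, and let $\Gamma_\bullet$ be the simplicial group $n\mapsto\Gamma([n])$. Let $\mathcal C(\Gamma)$ be the category of infinite sets of size at most $\lambda$, in which a morphism $\Omega\to\Omega'$ is a pair $(j,g)$ with $j$ an injection and $g\in\Gamma(\Omega)$. Composition is $(j',g')(j,g)=(j'j,\,j^*(g')g)$.

\begin{lemma}\label{gauge}
$|\mathcal C(\Gamma)|\simeq B\Gamma_\bullet$.
\end{lemma}
\emph{Proof.} Define $\mathcal C^+$ in the same way, allowing nonempty finite sets too. Put $\Phi\Omega=\Omega\times\N$ and $\Phi(j,g)=(j\times\id,\mathrm{pr}^*g)$. The maps $a\mapsto(a,0)$, paired with the identity element, form a natural transformation $\id\to\Phi$. Hence $\mathcal C(\Gamma)\subseteq\mathcal C^+$ is a homotopy equivalence.

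Let $\mathcal D\subseteq\mathcal C^+$ have the objects $[n]$ and the morphisms with $j$ increasing. The category $\mathcal D/\Omega$ is equivalent to the poset of simplices of the $\Delta$-set of injective words in $\Omega$. For infinite $\Omega$ this is contractible, since any finite part can be coned off with a new letter. So $|\mathcal D|\simeq|\mathcal C^+|$ by Lemma~\ref{quillen}. Finally, $\mathcal D$ is the Grothendieck construction of the groups $\Gamma([n])$ and their face maps. By Thomason's theorem \cite{Th}, $|\mathcal D|$ is equivalent to the homotopy colimit of the spaces $B\Gamma([n])$, which is $B\Gamma_\bullet$.
\cvd

Let $G$ be a simplicial profinite group, and let $O$ range over its normal simplicial subgroups that are open in each degree. Given an open normal subgroup of $G_k$, the elements of $G$ sent into it by every simplicial operator with target $G_k$ form such an $O$. Hence $G=\varprojlim G/O$. For a nonempty set $\Omega$, let $E\Omega$ be the contractible simplicial set with $(E\Omega)_n=\Omega^{n+1}$.

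\begin{defn}
For infinite $\Omega$, the structure $M_G(\Omega)$ has the sorts $\Omega$ and $\Omega^{n+1}\times(G/O)_n$, for all $n$ and $O$. Its functions are the projections to $\Omega$, the right multiplications by the elements of $(G/O)_n$, the simplicial operators of $E\Omega\times G/O$, and the quotient maps for $O'\subseteq O$. Its theory is denoted by $T_G$.
\end{defn}

The structure $M_G(\Omega)$ is interpreted in the pure set $\Omega$, uniformly and without parameters. So $T_G$ is stable and does not depend on $\Omega$. The next proposition, with Proposition~\ref{compact}, completes the proof of Theorem~\ref{types}.

\begin{prop}\label{realize}
Every model of $T_G$ is isomorphic to some $M_G(\Omega)$, and $B(T_G)\simeq BG$.
\end{prop}
\emph{Proof.} A model is an infinite set $\Omega$ with a compatible family of principal $G/O$-bundles over $E\Omega$. The fibres are finite and nonempty in each degree, so the inverse limit is a principal $G$-bundle. It is a surjective Kan fibration with contractible base, and therefore has a section. This identifies the model with $M_G(\Omega)$.

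Put $\Gamma(\Omega)=\Hom(E\Omega,G)$. The embeddings $M_G(\Omega)\to M_G(\Omega')$ are the maps $(w,\gamma)\mapsto(jw,g(w)\gamma)$ with $j$ injective and $g\in\Gamma(\Omega)$. Each is an automorphism followed by the map induced by an elementary embedding of pure sets, so it is elementary. Thus $\Mod(T_G)$ is equivalent to $\mathcal C(\Gamma)$.

By Lemma~\ref{gauge}, it remains to see that the homomorphism $\Gamma_\bullet\to G$, given by restriction along $\Delta[n]\subseteq E[n]$, is a weak equivalence. Lifting a filler of a sphere amounts to extending a map to $G$ from $\Delta[n]\cup\bigcup_iE([n]-i)$ to $E[n]$. By the gluing lemma, $\partial\Delta[n]\subseteq\bigcup_iE([n]-i)$ is a weak equivalence, so the former union is contractible. Since $G$ is Kan, the extension exists.
\cvd

\begin{cor}\label{countable}
Every connected CW complex with finite homotopy groups is equivalent to $B(T)$ for a stable $T$, and no other countable CW complex is. If only finitely many of the groups are nontrivial, $T$ can be chosen totally categorical, in a countable many-sorted language.
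\end{cor}
\emph{Proof.} A connected minimal Kan complex with finite homotopy groups is finite in each degree, so Propositions~\ref{profinite} and~\ref{realize} apply. Conversely, a countable complex has countable homotopy groups, and countable profinite groups are finite. In the last case, a theorem of Ellis \cite{El} says that the space is equivalent to $BG$ with every $G_n$ finite. Then only $O=1$ is needed in $M_G(\Omega)$, and a model is determined by its size.
\cvd

\section{$k$-uniqueness and connectivity}\label{uniqueness}

In this section, a system always means an independent system $\mathbf A=(A_s)_{s\subseteq I}$ of algebraically closed sets, with $2\leq|I|<\infty$. Its \emph{base} is $A_\emptyset$. Call it \emph{rigid} if every isomorphism from $(A_s)_{s\subsetneq I}$ onto an independent system on $\partial I$ has elementary union. Then $k$-uniqueness over $A$ says that the systems with $k$ vertices and base $A$ which are \emph{generated by their vertices}, in the sense that $A_s=\acl(\bigcup_{i\in s}A_{\{i\}})$ for $s\neq\emptyset$, are rigid.

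Let $(U_n)$ be the statement that all systems with at most $n$ vertices are rigid. For $i\in I$ put
$$\partial_i\mathbf A=\bigcup_{s\subsetneq I-i}A_s,\qquad\Lambda_i\mathbf A=\bigcup_{i\in s\subsetneq I}A_s.$$
For systems generated by their vertices, the following criterion goes back to \cite{Hr} and \cite{GKK0}.

\begin{lemma}\label{tight}
If $\mathbf A$ is rigid, then $\tp(\Lambda_i\mathbf A/\partial_i\mathbf A)$ is stationary for every $i$. If $(U_n)$ holds and $|I|=n+1$, then stationarity for one $i$ implies rigidity.
\end{lemma}
\emph{Proof.} Extend $\sigma\in\Gal(\partial_i\mathbf A)$ to an elementary map on $A_{I-i}$ whose image is independent from $\Lambda_i\mathbf A$ over $\partial_i\mathbf A$. With the identity on the other proper faces, this is an isomorphism onto an independent system. Rigidity and $(S1)$ give the first claim.

For the second, any isomorphism as in the definition of rigidity is elementary on $\Lambda_i\mathbf A$. This is trivial for $n=1$, and otherwise follows from $(U_n)$ applied to the link of $i$. The face $I-i$ is then added by $(S2)$.
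\cvd

Let $\emptyset\neq t\subseteq I$ and let $b$ be a small set with $b\ind{A_t}A_I$. Define $\mathbf A^b$ by $A^b_s=\acl(A_sb)$ if $t\subseteq s$, and $A^b_s=A_s$ otherwise. We call it an \emph{extension at $t$}. It is independent, by the three cases in the proof of Lemma~\ref{listing}, and it has the same base.

\begin{lemma}\label{extension}
Assume $(U_n)$ and $|I|=n+1$. If $\mathbf A^b$ is rigid, so is $\mathbf A$. The converse holds if $|t|\geq2$.
\end{lemma}
\emph{Proof.} We may assume $t\neq I$. Take $i\in t$. Then $\partial_i\mathbf A^b=\partial_i\mathbf A$ and $\Lambda_i\mathbf A\subseteq\Lambda_i\mathbf A^b$, so Lemma~\ref{tight} gives the first claim.

For the converse, form a system on $(I\setminus t)\cup\{*\}$ by putting $A_{t\cup r}$ at $r$ and $A^b_{t\cup r}$ at $r\cup\{*\}$. It is independent by Lemma~\ref{listing}. It has at most $n$ vertices, so it is rigid. Hence $\tp(D/C)$ is stationary, where
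$$C=\bigcup_{t\subseteq s\subsetneq I}A_s,\qquad D=\bigcup_{t\subseteq s\subsetneq I}A^b_s.$$
We have $C\subseteq\Lambda_i\mathbf A$ and $D\ind{C}\Lambda_i\mathbf A$, and also $\Lambda_i\mathbf A^b=\Lambda_i\mathbf A\cup D$. Therefore $\tp(\Lambda_i\mathbf A^b/\Lambda_i\mathbf A)$ is stationary. By $(S1)$,
$$\acl(\partial_i\mathbf A)\cap\dcl(\Lambda_i\mathbf A^b)=\acl(\partial_i\mathbf A)\cap\dcl(\Lambda_i\mathbf A),$$
and Lemma~\ref{tight} finishes the proof.
\cvd

\begin{prop}\label{step}
Assume $(U_n)$, where $n\geq1$, and let $A=\acl(A)$. The following are equivalent.
\begin{description}
\item[$(i)$] $T$ has $(n+1)$-uniqueness over $A$.
\item[$(ii)$] Every system with $n+1$ vertices and base $A$ is rigid.
\item[$(iii)$] $\pi_nB(T_A)$ is trivial.
\end{description}
\end{prop}
\emph{Proof.} Clearly $(ii)$ implies $(i)$. It implies $(iii)$ by Lemma~\ref{tight} and Theorem~\ref{groups}.

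Let $\mathbf A$ be a system as in $(ii)$. Start from the system generated by its vertices. Go through the sets $t$ with $|t|\geq2$ in order of size, extending at $t$ by $b=A_t$. This is allowed by the independence of $\mathbf A$, and the result is $\mathbf A$. So $(i)$ implies $(ii)$, by Lemma~\ref{extension}.

Now start from $\mathbf A$ and go through all nonempty $t$ in order of size. Extend at $t$ by a model which properly contains the current set at $t$ and is independent over it from the current system. The result is an $n$-simplex of models of $T_A$. Under $(iii)$ it is rigid, by Theorem~\ref{groups} and Lemma~\ref{tight}. By Lemma~\ref{extension}, so is $\mathbf A$.
\cvd

Since $(U_1)$ is vacuous, induction on $n$ shows that conditions $(a)$ and $(b)$ of Theorem~\ref{groupoids} are both equivalent to $(U_{n+1})$.

\section{Elimination of higher groupoids}\label{elimination}

We prove the equivalence of $(b)$ and $(c)$ over a fixed base, which we absorb in the language. Note that if $X$ is a finitary definable groupoid, then $X(M)\to X(N)$ is a weak equivalence of Kan complexes for all models $M\preceq N$. Indeed, its components and homotopy groups are finite interpretable sets.

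A \emph{pro-definable} set is given by a partial type over $\emptyset$ in a small set of variables, and a pro-definable map has relatively definable coordinates. Stone spaces are pro-definable, as closed subsets of powers of a two-element subset of $\dcl(\emptyset)$. So are continuous maps, and the map sending a tuple to its type. The next lemma adapts the familiar approximation of hypercovers. It is what allows us to pass from generic data to definable groupoids.

\begin{lemma}\label{approx}
Let $V$ be a pro-definable simplicial set such that all spheres $\partial\Delta[k]\to V(\C)$ with $k\leq m$ have fillers. Every pro-definable map from $V$ to a definable $m$-coskeletal simplicial set $E$ factors through a definable $m$-coskeletal contractible Kan complex $H$.
\end{lemma}
\emph{Proof.} For $m=0$ take $H=E$. Let $m>0$ and argue by induction. The $(m-1)$-truncation of $V$ is a cofiltered limit of definable truncated simplicial sets $E'$ over that of $E$. These are obtained by closing finitely many coordinates and formulas under the finitely many simplicial operators.

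Every sphere $\partial\Delta[m]\to V$ has an image in $E$ which can be filled, and the latter is a definable condition. By compactness, the same holds for all spheres $\partial\Delta[m]\to\cosk_{m-1}E'$, for one of the $E'$. By induction, $V\to\cosk_{m-1}E'$ factors through a definable $(m-1)$-coskeletal contractible Kan complex $H'$. Put $H=H'\times_{\cosk_{m-1}E}E$. It is $m$-coskeletal and agrees with $H'$ below degree $m$, and its spheres $\partial\Delta[m]\to H$ have fillers by the choice of $E'$. So all its spheres have fillers.
\cvd

\begin{prop}\label{eliminate}
If $B$ is $n$-connected, $n\geq1$, then every finitary definable $(n-1)$-groupoid $\mathcal G$ is eliminable.
\end{prop}
\emph{Proof.} Let $F$ be a minimal Kan subcomplex of $\mathcal G(\C)$ which is a deformation retract. It is $n$-coskeletal and finite in each degree. We replace it by an isomorphic copy in $\dcl(\emptyset)$. A map from $F\times\Delta[k]$ to $\mathcal G$ is determined in degrees at most $n$, so the mapping complex $\mathcal G^F$ is a definable $(n-1)$-groupoid. It is finitary by obstruction theory. Let $E\subseteq\mathcal G^F$ be the union of the components consisting of weak equivalences. Being an invariant union of some of the finitely many components, $E$ is again a finitary definable $(n-1)$-groupoid, and it is nonempty.

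It suffices to find a definable $n$-coskeletal contractible Kan complex $H$ with a definable map $H\to E$. For then projection and evaluation give weak equivalences $F\leftarrow H\times F\to\mathcal G$.

\emph{Step 1: a map defined on generic simplices.} Let $S^E_k$ be the set of types of pairs $(y,e)$, where $y\in Y(\C)_k$ enumerates $(M_s)$, and $e\in E_k$ has its face $s$ in $E(M_s)$ for every nonempty $s\subseteq[k]$. This is a nonempty $\Delta$-set, and we claim that it is Kan. Given a horn, fill its image in $S$ and realize the filler by $(M_s)$. We are left with a horn in $E(M_{[k]})$, which we fill. The new face, say $u$, has its boundary in $E(M_u)$. Since $E(M_u)\to E(M_{[k]})$ is a weak equivalence, this face is homotopic relative to its boundary to a simplex of $E(M_u)$. The horn then has a filler with that face, as required.

Apply Fact~\ref{rs} to a constant map from the $\Delta$-set having one simplex in each degree. We get simplices of $S^E$, one in each degree, such that all faces of each are equal to the preceding one. Let $q_k\in S_k$ be their images. Let $W_k$ be the set of realizations of $q_k$ in $\C$ for $k\leq n$, and let $W_k=\emptyset$ for $k>n$. In each of the chosen types, $e$ is given by coordinates of $y$. So we have a pro-definable $\Delta$-set $W$ and a pro-definable map $W\to\sU E$.

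\emph{Step 2: cones in $W$.} The inclusion of any finite $K\subseteq W$ of dimension less than $n$ extends to a map $K*\Delta^0\to W$. To see this, repeat the proof of Lemma~\ref{cone}, starting with an apex realizing $q_0$. When we reach a new simplex of dimension $k$, where $1\leq k\leq n$, its faces realize $q_{k-1}$ and form an independent system. As $\pi_kB$ is trivial, Corollary~\ref{obstruction} shows that their union realizes the boundary type of $q_k$. So the next independent model can be chosen to give a realization of $q_k$.

\emph{Step 3: from generic to definable.} We use Kan's functor $\Ex$, for which a $k$-simplex of $\Ex Q$ is a map to $Q$ from the barycentric subdivision of $\Delta[k]$. This subdivision is the cone on the subdivided boundary. So by Step~2, all spheres $\partial\Delta[k]\to\Ex\sL W$ with $k\leq n$ have fillers. Step~1 gives a pro-definable map $\Ex\sL W\to\Ex E$, and $E\to\Ex E$ is a definable weak equivalence of Kan complexes. Form the homotopy pullback
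$$V=\Ex\sL W\times_{\Ex E}(\Ex E)^{\Delta[1]}\times_{\Ex E}E.$$
Its projection to $\Ex\sL W$ is a trivial fibration, so the same spheres have fillers in $V$. Lemma~\ref{approx}, applied to $V\to E$, provides $H$.
\cvd

For a functor $Q$ from $\Mod(T)$ to simplicial sets or $\Delta$-sets, let $hQ\to B$ be its homotopy colimit. If $\mathcal G$ is a finitary definable groupoid, definable weak equivalences do not change $h\mathcal G$ over $B$. In particular, if $\mathcal G$ is nonempty and eliminable, then $h\mathcal G\to B$ is equivalent to a projection $B\times|F|\to B$, and has a section up to homotopy.

\begin{prop}\label{detect}
For every $n\geq1$ and every nontrivial $\alpha\in\pi_nB$, there is a nonempty finitary definable $(n-1)$-groupoid $\mathcal G$ such that $\alpha$ does not lift to $h\mathcal G$. In particular $\mathcal G$ is not eliminable.
\end{prop}
\emph{Proof.} We use $X$, $f$, $Z$ and $G$ from Proposition~\ref{compact}. Let $\widetilde Y_k(N)$ be the set of assignments in $N$ to the variables $\bigcup_{p\in D^k}V_p$ which satisfy every $\Sigma_p$. This is a pro-definable $\Delta$-set. For every model $N$, all spheres in $\widetilde Y(N)$ have fillers, because witnesses can be chosen in $N$. So $h\widetilde Y\to B$ is a weak equivalence.

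Taking types gives a map $\widetilde Y\to X$, and so $t:h\widetilde Y\to|X|$. An element $y\in\widetilde Y_k(N)$ embeds the term models of its type into $N$. These embeddings are natural in $(N,y)$ and in $p\in D^k$, and they are compatible with faces. They therefore define a homotopy from $ft$ to the projection $h\widetilde Y\to B$. Hence $t$ is a weak equivalence.

Consider the pro-definable simplicial set
$$V=\sR\widetilde Y\times_ZZ^{\Delta[1]}\times_ZZ^{(1)}.$$
The map $V(N)\to\sR\widetilde Y(N)$ is a trivial fibration, so by Lemma~\ref{right} each $V(N)$ is a contractible Kan complex. By that lemma and the previous paragraph, all the maps in
$$B\longleftarrow hV\longrightarrow|Z^{(1)}|\longrightarrow|\overline WG|$$
are weak equivalences.

Inverse limits of finite groups are exact, so $\pi_{n-1}G=\varprojlim\pi_{n-1}(G/O)$. Thus, for some $O$, the image of $\alpha$ is nontrivial in $F=\cosk_{n+1}\overline W(G/O)$. This is a connected Kan complex, finite in each degree, with no homotopy above degree $n$. By Lemma~\ref{approx}, $V\to F$ factors through a definable contractible Kan complex $H$. Filling spheres is a first-order condition, so every $H(N)$ is contractible. Hence $hV\to hH$ is a weak equivalence over $B$, and $hH\to|F|$ is nontrivial on $\alpha$.

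Let $PF\to F$ be the based path fibration and put $\mathcal G_0=H\times_FPF$. The map $h\mathcal G_0\to|F|$ factors through the contractible space $|PF|$, so $\alpha$ does not lift to $h\mathcal G_0$. Each $\mathcal G_0(N)$ is a Kan complex equivalent to the loop space of $F$. Therefore $\mathcal G=\cosk_n\mathcal G_0$ is a nonempty finitary definable $(n-1)$-groupoid, and $h\mathcal G\simeq h\mathcal G_0$ over $B$.
\cvd

Propositions~\ref{eliminate} and~\ref{detect}, applied to $T_A$, complete the proof of Theorem~\ref{groupoids}.

\section{The homotopy type of Example~\ref{example}}\label{last}

We close by locating the theories of Pastori and Spiga in the classification.

\begin{prop}
For $n\geq2$, we have $B(T_n)\simeq K(\Fi_2,n)$.
\end{prop}
\emph{Proof.} In a model of $T_n$, choose a point in each fibre over $[\Omega]^n$. The $(n+1)$-ary relation is then described by a function $[\Omega]^{n+1}\to\Fi_2$. This function is a cocycle on the full simplex with vertex set $\Omega$, because that is a first-order property of the standard model. Hence it is a coboundary, and a change of the chosen points identifies the model with the structure of Example~\ref{example}.

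Let $\Gamma(\Omega)$ be the group of cocycles $g:[\Omega]^n\to\Fi_2$. For an arbitrary map $j$ of sets, put $(j^*g)(w)=g(jw)$ if $j$ is injective on $w$, and $(j^*g)(w)=0$ otherwise. This makes $\Gamma$ a functor. As in Proposition~\ref{realize}, $\Mod(T_n)$ is equivalent to $\mathcal C(\Gamma)$. Now $\Gamma([k])$ is the group of normalized $(n-1)$-cocycles on $\Delta[k]$, so $\Gamma_\bullet$ is the standard simplicial group $K(\Fi_2,n-1)$. Apply Lemma~\ref{gauge}.
\cvd

\begin{rem}
{\rm The nonvanishing of $\pi_2$ for a stable theory can also be checked without the results above. Let $T$ be the theory of infinite-dimensional projective space over $\Fi_3$. Its Lascar group is trivial, so $B(T)$ is simply connected \cite{CCY}. Choose an underlying vector space for each model and a linear lift of each embedding. Lifts compose up to sign, and the signs form a $2$-cocycle on $\Mod(T)$. A linear map with square $-1$ induces an involution of a model, both of whose lifts have order $4$. So the cocycle is not a coboundary, and $\pi_2B(T)\neq0$ by the Hurewicz theorem.}
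\end{rem}

\begin{thebibliography}{99}

\bibitem{CCY} T. Campion, G. Cousins and J. Ye, Classifying spaces and the Lascar group, \emph{J. Symbolic Logic} 86 (2021); arXiv:1808.04915.

\bibitem{CY} T. Campion and J. Ye, Non-trivial higher homotopy of first-order theories, arXiv:2306.12011.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{De} P. Deligne, Th\'eorie de Hodge III, \emph{Publ. Math. IH\'ES} 44 (1974), 5--77.

\bibitem{PKM} T. de Piro, B. Kim and J. Millar, Constructing the hyperdefinable group from the group configuration, \emph{J. Math. Log.} 6 (2006), 121--139.

\bibitem{El} G. Ellis, Spaces with finitely many non-trivial homotopy groups all of which are finite, \emph{Topology} 36 (1997), 501--504.

\bibitem{GKK0} J. Goodrick, B. Kim and A. Kolesnikov, Amalgamation functors and boundary properties in simple theories, \emph{Israel J. Math.} 193 (2013), 169--207.

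\bibitem{GKK1} J. Goodrick, B. Kim and A. Kolesnikov, Type-amalgamation properties and polygroupoids in stable theories, \emph{J. Math. Log.} 15 (2015); arXiv:1404.1525.

\bibitem{GKK2} J. Goodrick, B. Kim and A. Kolesnikov, Homology groups of types in stable theories and the Hurewicz correspondence, \emph{Ann. Pure Appl. Logic} 168 (2017); arXiv:1412.3864.

\bibitem{GK} J. Goodrick and A. Kolesnikov, Groupoids, covers, and $3$-uniqueness in stable theories, \emph{J. Symbolic Logic} 75 (2010), 905--929.

\bibitem{Ha} P. J. Haine, Classifying anima of condensed $\infty$-categories of points, arXiv:2602.21330.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, 3rd ed., De Gruyter, 2013.

\bibitem{Hr} E. Hrushovski, Groupoids, imaginaries and internal covers, \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem{Ka} M. Kamensky, Higher internal covers, \emph{Model Theory} 2 (2023), no.~2.

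\bibitem{MY} C. Mair and L. Ye, Conceptual completeness and exodromy, arXiv:2612.03942.

\bibitem{May} J. P. May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem{PS} E. Pastori and P. Spiga, Failure of $n$-uniqueness: a family of examples, \emph{Math. Log. Q.} 57 (2011); arXiv:0909.0589.

\bibitem{Qu} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, $\Delta$-sets I: homotopy theory, \emph{Quart. J. Math. Oxford} 22 (1971), 321--338.

\bibitem{Sh} S. Shelah, \emph{Classification Theory}, 2nd ed., North-Holland, 1990.

\bibitem{Th} R. W. Thomason, Homotopy colimits in the category of small categories, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 91--109.

\bibitem{Wa} F. Waldhausen, On the construction of the Kan loop group, \emph{Doc. Math.} 1 (1996), 121--126.

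\end{thebibliography}

\end{document}
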